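\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

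\title[Polylogarithmic formulas for Cheeger--Chern--Simons classes]{Polylogarithmic formulas for the third and fourth Cheeger--Chern--Simons classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the third universal Cheeger--Chern--Simons class of $\SL(N,\C)$ by the classical trilogarithm. The formula holds exactly in $\C/\Z$, and for $N=3$ it has twenty terms for each simplex in the bar complex. We also prove that the fourth class has an exact formula in classical polylogarithms. In higher weight we reduce the same statement to the existence of Goncharov's rational cocycles.
\end{abstract}

\maketitle

\section*{Introduction}

The $n$th Chern polynomial determines a Cheeger--Chern--Simons (C--C--S) class \cite{CS}
\[
\hat C_n\colon H_{2n-1}(\SL(N,\C))\to\C/\Z,
\]
where the group is regarded as discrete. One would like to evaluate it on a cycle in the bar complex as a finite sum of classical polylogarithms.

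For $n=2$ this was achieved in several steps. Dupont \cite{D} found a formula modulo $\Q$, and Neumann \cite{N} removed the rational indeterminacy for $\mathrm{PSL}(2,\C)$ by means of his extended Bloch group. Dupont and Zickert \cite{DZ} saw that the required branches of the logarithm are supplied by determinants of vectors in $\C^2$, and obtained a formula for $2\hat C_2$ on the bar complex of $\SL(2,\C)$. Goette and Zickert \cite{GZ} removed the factor $2$, and Garoufalidis, Thurston and Zickert \cite{GTZ} treated all $N$.

For $n>2$ there are constructions with functions of several variables, such as \cite{HM}, but less is known about the classical polylogarithm. Goncharov \cite{G95} expressed the imaginary part of $\hat C_3$ by trilogarithms of triple ratios. Goncharov and Rudenko \cite{GR} proved the analogous result for $\hat C_4$, which Charlton, Gangl and Radchenko \cite{CGR} made explicit. For Chern classes in rational Deligne cohomology in these weights, see \cite{G15}. None of these results detects torsion. The work closest to ours is that of Zickert \cite{Z}. He lifted Goncharov's map to a homomorphism $H_5(\SL(3,\C))\to\C/\frac12(2\pi i)^3\Z$, and speculated that twice this lift is the third C--C--S class.

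We construct an explicit cochain $\Phi_N$, with $20\binom{N+2}{5}$ trilogarithmic terms whose arguments are ratios of products of determinants, and prove that
\[
\frac{1}{(2\pi i)^3}\,\Phi_N=\hat C_3\quad\text{on }H_5(\SL(N,\C)),\qquad N\geq3 .
\]
This is Theorem~\ref{main}. We use Zickert's holomorphic polylogarithms, but a different cocycle, and we have not compared his normalisation with ours. The trilogarithms alone give $2\hat C_3$, in parallel with \cite{DZ}. The remaining half is determined by a dilogarithm identity with the same twenty arguments.

We then prove that $\hat C_4$ is given exactly by a sum of classical polylogarithms of bounded length, with semialgebraic arguments (Theorem~\ref{higher}). This is an existence theorem, and we do not write the formula down. Its proof applies in every weight, provided that Goncharov's rational polylogarithmic cocycles exist up to that weight. We do not construct these for $n\geq5$, so in that range our result is conditional.

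The paper is organised as follows. Section~\ref{prelim} fixes conventions. In Section~\ref{twenty} we define the twenty term function and prove its functional equations. In Section~\ref{frames} we turn it into a cocycle on $\SL(N,\C)$. In Section~\ref{relation} we show that every holomorphic cocycle is a C--C--S class, and identify ours by restricting it to cyclic subgroups. Section~\ref{highersec} treats higher weights.

\section{Preliminaries}\label{prelim}

Throughout, $\tau=2\pi i$ and $G=\SL(N,\C)$. We write $\delta$ for the simplicial coboundary and $\Log$ for the principal logarithm.

\subsection{The Cheeger--Chern--Simons classes}
Each element $w$ of degree $2n$ in $H^*(BG,\Z)=\Z[c_2,\dots,c_N]$ has a C--C--S class
\[
\hat w\in H^{2n-1}(BG^\delta,\C/\Z)=\Hom(H_{2n-1}(G),\C/\Z).
\]
We write $\hat C_n$ for the class of $c_n$. We use the following facts from \cite{CS}. The class $\hat w$ is additive in $w$ and natural in the Lie group. Its Bockstein is, up to sign, the restriction of $w$ to $BG^\delta$. For $w,w'$ of positive degree,
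\begin{equation}\label{product}
\widehat{ww'}=\hat w\cup w'.
\end{equation}
Since $w'$ vanishes rationally on $BG^\delta$, the class \eqref{product} takes values in $\Q/\Z$. We fix signs by requiring that $\hat C_1$ on $\C^*$ be represented by $(z_0,z_1)\mapsto\tau^{-1}\Log(z_1/z_0)$.

\subsection{Resolutions}
Let $C_*\to\Z$ be a resolution by $G$--modules, not necessarily free. It receives a chain map from the homogeneous bar complex, unique up to homotopy. An invariant cocycle on $C_*$ therefore defines a homomorphism on $H_*(G)$. Our resolutions are generated by tuples. As in \cite{DZ}, they are acyclic because every cycle can be coned off by appending one suitable element to all its tuples.

\subsection{Holomorphic polylogarithms}
Let $\Li_k$ be the principal branch of $\sum_{j\geq1}x^j/j^k$, taken from below on the cut $(1,\infty)$. Suppose that $x\in\C\setminus\{0,1\}$, $e^u=\pm x$ and $e^v=\pm(1-x)$. Following Zickert \cite{Z}, for $n\geq2$ we put
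\[
L_n(x;u,v)=\sum_{r=0}^{n-1}\frac{(-u)^r}{r!}\Li_{n-r}(x)-\frac{(-1)^n}{n!}u^{n-1}v .
\]
Differentiation shows that the sum over $r$ equals
\begin{equation}\label{debye}
\frac{(-1)^n}{(n-1)!}\int_{-\infty}^u\frac{z^{n-1}\,dz}{1\mp e^{-z}},\qquad x=\pm e^u,
\end{equation}
where the path is horizontal and passes below any pole. The poles lie in $\frac12\tau\Z$. Hence $L_n$ is holomorphic modulo $\tau^nD_n^{-1}\Z$, where $D_n=2^{n-1}(n-1)!$, and
\begin{equation}\label{dL}
dL_n=(-1)^n\frac{n-1}{n!}\,u^{n-2}(u\,dv-v\,du).
\end{equation}

Until Section~\ref{highersec} we always have $x=e^u$, and we omit $x$ from the notation. Thus
\begin{align*}
L_2(u,v)&=\Li_2(e^u)+u\Log(1-e^u)-\tfrac12uv,\\
L_3(u,v)&=\Li_3(e^u)-u\Li_2(e^u)-\tfrac12u^2\Log(1-e^u)+\tfrac16u^2v .
\end{align*}
By \eqref{debye}, these expressions are holomorphic for $|\Imag u|<2\pi$ and arbitrary $v\in\C$, including at $u=0$. Substituting $-z$ for $z$ in the integral from $0$ to $u$ shows that, in this region,
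\begin{equation}\label{inversion}
L_3(-u,v-u)=L_3(u,v),\qquad L_2(-u,v-u)=\tfrac{\pi^2}{3}-L_2(u,v).
\end{equation}

\begin{lemma}\label{odd}
For $u\notin\tau\Z$, the function $L_2(u,v)$ is holomorphic modulo $\tau^2\Z$, and $L_3(u,v)$ is holomorphic modulo $\frac12\tau^3\Z$. If $\eps$ and $\mu$ are odd integers, then $\eps L_3+\frac12\tau\mu L_2$ is holomorphic modulo $\tau^3\Z$.
\end{lemma}

\begin{proof}
A loop around $k\tau$ changes \eqref{debye} by $k\tau^2$ if $n=2$, and by $-\frac12k^2\tau^3$ if $n=3$. The integer $\mu k-\eps k^2$ is even.
\end{proof}

In particular the first equation in \eqref{inversion} holds everywhere modulo $\frac12\tau^3\Z$.

\section{The twenty term function}\label{twenty}

Consider an $r\times q$ matrix with columns $f_0,\dots,f_{q-1}$ whose maximal minors $p_I$ are all nonzero. Subscripts denote \emph{sets}, and the columns of a minor are always taken in increasing order. A \emph{flattening} is a family $\ell=(\ell_I)$ of complex numbers with $e^{\ell_I}=p_I$. Let $X(r,q)$ be the complex manifold of all flattenings of such matrices. It is connected: the minors are distinct irreducible polynomials, so a small loop around $p_I=0$ changes $\ell_I$ by $\tau$ and fixes the other coordinates.

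\subsection{Triple ratios and cross-ratios}
Let $\ell\in X(3,6)$, and read indices modulo $6$. Assume that
\[
y=p_{034}p_{125}-p_{013}p_{245}
\]
is nonzero, and choose a logarithm $\ell_y$ of $y$. We define twenty pairs $(u_t,v_t)$, each with two odd integers $\eps_t$ and $\mu_t$.

The first eight are indexed by the \emph{transversals}
\[
t=012,\ 123,\ 234,\ 345,\ 045,\ 015,\ 024,\ 135,
\]
that is, the sets which meet each diagonal $\{j,j+3\}$ once. Put $A_j=\ell_{j,j+1,j+4}$ and $B_j=\ell_{j,j+2,j+5}$, and define
\[
u_t=\sum_{j\in t}(A_j-B_j),\qquad v_t=\ell_y+\ell_t-\sum_{j\in t}B_j,\qquad \eps_t=\prod_{j\in t}(-1)^j .
\]
Let $\mu_t=-3$ for $t=024,135$, and $\mu_t=1$ for the other six. The numbers $e^{u_t}$ are triple ratios in the sense of Goncharov \cite{G95}.

We have $1-e^{u_t}=\pm e^{v_t}$. To see this, consider the three linear forms $\det(f_j,f_{j+3},\cdot\,)$, $j=0,1,2$, whose determinant is $y$. Evaluate them on the three vectors indexed by $t$, ordered by their residues modulo $3$. The resulting matrix has zero diagonal, so its determinant $\pm yp_t$ is a sum of two products. The column of $f_j$ has entries $\pm e^{A_j}$ and $\pm e^{B_j}$, and the two signs differ exactly when $j\in\{1,4\}$. Hence
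\[
\prod_{j\in t}e^{B_j}-\prod_{j\in t}e^{A_j}=\pm yp_t .
\]

The other twelve pairs are indexed by $t=(i,k)$ with $k=i\pm1$. Write $\{i,k\}=\{j,j+1\}$ and define
\begin{align*}
u_{ik}&=\ell_{i,j+2,j+5}+\ell_{i,j+3,j+4}-\ell_{i,j+2,j+4}-\ell_{i,j+3,j+5},&\eps_{ik}&=(-1)^i,\\
v_{ik}&=\ell_{i,j+2,j+3}+\ell_{i,j+4,j+5}-\ell_{i,j+2,j+4}-\ell_{i,j+3,j+5},&\mu_{i,i\pm1}&=\pm1 .
\end{align*}
The three term Pl\"ucker relation says that $e^{u_{ik}}+e^{v_{ik}}=1$.

\begin{defn}\label{defPhi}
Let $\cT$ be the set of these twenty indices. The \emph{twenty term function} is
\[
\Phi(\ell)=\sum_{t\in\cT}\Big(\eps_tL_3(u_t,v_t)+\frac\tau2\,\mu_tL_2(u_t,v_t)\Big)\in\C/\tau^3\Z .
\]
\end{defn}

Summing over the transversals, we have $\sum\eps_tu_t^2=0$, since this is a third difference of a quadratic function. We also have $\sum\mu_tu_t=0$, since $\sum_{t\ni j}\mu_t=0$ for each $j$. Thus $\ell_y$ cancels from $\Phi$. By Lemma~\ref{odd}, $\Phi$ is holomorphic on the part of $X(3,6)$ where $y\neq0$.

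\subsection{The differential}
Here we regard the $\ell_I$ and $\ell_y$ as a basis of a rational vector space, and write $\theta_t=u_t\wedge v_t$. For any distinct $i,k$, let $a<b<c<d$ be the remaining indices and put
\begin{gather*}
P_{ik}=\ell_{iab}+\ell_{icd},\qquad Q_{ik}=\ell_{iad}+\ell_{ibc},\qquad S_{ik}=\ell_{iac}+\ell_{ibd},\\
R_{ik}=\sgn(i,k,a,b,c,d)\,(P_{ik}-S_{ik})\wedge(Q_{ik}-S_{ik}).
\end{gather*}

\begin{lemma}\label{symbol}
We have
\[
\sum_{t\in\cT}\eps_t\,u_t\otimes\theta_t=\sum_{i\neq k}S_{ik}\otimes R_{ik}
\qquad\text{and}\qquad
\sum_{t\in\cT}\mu_t\theta_t=0 .
\]
\end{lemma}

\begin{proof}
The expression $(P-S)\wedge(Q-S)=P\wedge Q+Q\wedge S+S\wedge P$ is alternating, and exchanging two of $a,b,c,d$ exchanges two of $P,Q,S$. So the formula for $R_{ik}$ is valid for any order of $a,b,c,d$. Its twelve terms have the form $\sgn(i,k,a,b,c,d)\,\ell_{iab}\wedge\ell_{iad}$. Exchanging $k$ with $c$, or $i$ with $a$, gives
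\begin{equation}\label{rows}
\sum_{k\neq i}R_{ik}=0\ \text{ for each }i,\qquad\sum_{i\neq k}R_{ik}=0\ \text{ for each }k .
\end{equation}
We call these the row and column relations. The shift $j\mapsto j+1$ is an odd permutation, so it takes $R_{ik}$ to $-R_{i+1,k+1}$. From $R_{01}=-\theta_{01}$ and $R_{10}=\theta_{10}$ we obtain
\begin{equation}\label{adjacent}
R_{ik}=-\eps_{ik}\theta_{ik},\qquad k=i\pm1 .
\end{equation}

Let $\Theta_j$ be the sum of $\eps_t\theta_t$ over the four transversals containing $j$. In the following sums $b\in\{1,4\}$ and $c\in\{2,5\}$, so all terms independent of $b$ or of $c$ drop out. With $E=\ell_{015}\wedge\ell_{045}-\ell_{012}\wedge\ell_{024}$, expansion gives
\begin{align*}
\Theta_0&=\sum(-1)^{b+c}\big(u_{0bc}\wedge\ell_{0bc}+\ell_{03b}\wedge\ell_{03c}-\ell_{25b}\wedge\ell_{14c}\big),\\
R_{02}+R_{05}&=\sum(-1)^{b+c}\big((\ell_{014}+\ell_{03c}-\ell_{03b})\wedge\ell_{0bc}+\ell_{03b}\wedge\ell_{03c}\big)+E,\\
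R_{23}+R_{53}&=\sum(-1)^{b+c}\big((\ell_{025}+\ell_{14c}-\ell_{25b})\wedge\ell_{0bc}+\ell_{25b}\wedge\ell_{14c}\big)+E .
\end{align*}
The first line is the difference of the other two. Applying the shift, we get
\begin{equation}\label{Theta}
\Theta_j=R_{j,j+2}+R_{j,j+5}-R_{j+2,j+3}-R_{j+5,j+3}.
\end{equation}
The relations for column $j+3$ and for row $j$ turn this into
\begin{align*}
\Theta_j&=R_{j,j+2}+R_{j,j+5}+R_{j,j+3}+R_{j+1,j+3}+R_{j+4,j+3},\\
-\Theta_j&=R_{j,j+1}+R_{j,j+4}+R_{j,j+3}+R_{j+2,j+3}+R_{j+5,j+3}.
\end{align*}
Let $M_{ik}$ be that one of $P_{ik},Q_{ik},S_{ik}$ whose pairing of $a,b,c,d$ contains a diagonal. The two lines above list exactly the pairs $(i,k)$ for which $M_{ik}$ contains $A_j$ and $B_j$, respectively. Hence the transversals contribute
\[
\sum_j(A_j-B_j)\otimes\Theta_j=\sum_{i\neq k}M_{ik}\otimes R_{ik}
\]
to the first sum in the lemma. Now $M_{ik}-S_{ik}$ equals $u_{ik}$ if $k=i\pm1$, and vanishes otherwise. By \eqref{adjacent}, the other twelve terms contribute $\sum(S_{ik}-M_{ik})\otimes R_{ik}$. This proves the first identity.

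For the second, multiply \eqref{Theta} by $(-1)^j$ and sum over $j$. The left side becomes the sum of $-\mu_t\theta_t$ over the transversals. The right side becomes
\[
\sum_i(-1)^i(R_{i,i+2}+R_{i,i+4})+\sum_i(-1)^i(R_{i,i-1}-R_{i,i+1}).
\]
The first sum consists of the even rows minus the odd columns, and vanishes. By \eqref{adjacent}, the second is $\sum_i(\theta_{i,i+1}-\theta_{i,i-1})$.
\end{proof}

\subsection{Functional equations}
Let $0\leq j\leq6$. For $\ell\in X(3,7)$ put $\partial_j\ell=(\ell_I)_{I\not\ni j}$, and for $\ell\in X(4,7)$ put $\partial'_j\ell=(\ell_{I\cup j})_{I\not\ni j}$. After renumbering the indices increasingly, both lie in $X(3,6)$. In the second case one projects along $f_j$ and changes the signs of $f_0,\dots,f_{j-1}$.

\begin{prop}\label{seven}
We have $\sum_{t\in\cT}\mu_tL_2(u_t,v_t)\in\tau^2\Z$. Moreover, wherever all terms are defined,
\[
\sum_{j=0}^6(-1)^j\Phi(\partial_j\ell)=0\ \text{ on }X(3,7),\qquad
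\sum_{j=0}^6(-1)^j\Phi(\partial'_j\ell)=0\ \text{ on }X(4,7).
\]
\end{prop}

\begin{proof}
Write $\omega(u\wedge v)=u\,dv-v\,du$. By \eqref{dL} and Lemma~\ref{symbol}, the dilogarithm sum has zero differential and
\[
d\Phi=-\frac13\sum_{i\neq k}S_{ik}\,\omega(R_{ik}).
\]
In the differential of either seven term sum, the term indexed by $(j,i,k)$ is $\sgn(j,i,k,a,b,c,d)$ times a $1$--form. This form is symmetric in $j,k$ for the first sum and in $i,j$ for the second, so the terms cancel in pairs. Each of the three sums is defined on the complement of a hypersurface in a connected manifold. Hence each is constant, modulo $\tau^2\Z$ or $\tau^3\Z$ respectively.

It remains to find the constants. After cancelling $\ell_y$, the sums $\sum\eps_tL_3$ and $\sum\mu_tL_2$ are $\C$--valued holomorphic functions near any real flattening, even if $y=0$. Consider the reversal $j\mapsto5-j$, and let $t'$ be the image of $t$. It takes $A_j$ to $B_{5-j}$. For a transversal it therefore replaces $(u_t,v_t)$ by $(-u_{t'},v_{t'}-u_{t'})$, and here $\eps_{t'}=-\eps_t$ and $\mu_{t'}=\mu_t$. For the other indices it replaces $(u_t,v_t)$ by $(u_{t'},v_{t'})$, and both $\eps$ and $\mu$ change sign. The $\mu_t$ of the transversals add up to zero, so by \eqref{inversion} both functions change sign under reversal. It follows that the seven term sums change sign under $j\mapsto6-j$.

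The real flattening of the Vandermonde minors $p_I=\prod_{i<j,\ i,j\in I}(j-i)$ is fixed by reversal. All three sums therefore vanish at this point, and the constants are zero.
\end{proof}

Thus the dilogarithms in Definition~\ref{defPhi} contribute either $0$ or $\frac12\tau^3$.

\section{Mappings via configurations of frames}\label{frames}

To pass from $N=3$ to general $N$ we use the subdivision of a simplex of flags from \cite{G93,GTZ}. Let $N\geq3$. A \emph{frame} is an $N\times(N-2)$ matrix, and $G$ acts on frames by left multiplication. Given frames $F_0,\dots,F_p$ and a multi-index $\gamma$ with $0\leq\gamma_j\leq N-2$, let $F^\gamma$ consist of the first $\gamma_0$ columns of $F_0$, then the first $\gamma_1$ columns of $F_1$, and so on. If $|\gamma|=N$, put $d_\gamma=\det F^\gamma$.

We identify a subset $I\subset\{0,\dots,p\}$ with its indicator function. Suppose that $|\alpha|=N-r$ with $r\geq3$, and that $F^\alpha$ has independent columns. Then the numbers $d_{\alpha+I}$, $|I|=r$, are the maximal minors of $p+1$ vectors in the quotient of $\C^N$ by the span of $F^\alpha$. The $j$th vector is column $\alpha_j+1$ of $F_j$, multiplied by $(-1)^{\alpha_{j+1}+\dots+\alpha_p}$. For $p=5$ and $r=3$, let $y_\alpha$ be the corresponding value of $y$.

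\begin{defn}
A tuple of frames is \emph{generic} if $F^\gamma$ has independent columns whenever $|\gamma|\leq N$, and all the $y_\alpha$ of all its subtuples of length six are nonzero. Let $Y_p$ be the manifold of generic $(p+1)$--tuples together with a logarithm $\ell_\gamma$ of each $d_\gamma$. Define
\[
\Phi_N\colon Y_5\to\C/\tau^3\Z,\qquad \Phi_N=\sum_{|\alpha|=N-3}\Phi\big((\ell_{\alpha+I})_I\big).
\]
\end{defn}

The $Y_p$ form a semisimplicial complex manifold with a $G$--action, and $\Phi_N$ is holomorphic and invariant.

\begin{lemma}\label{acyclic}
For every germ $(S,s)$ of a complex manifold, the chain complex generated by the holomorphic germs $(S,s)\to Y_p$ is a resolution of $\Z$.
\end{lemma}

\begin{proof}
The frames which can be appended to a given generic tuple form a nonempty Zariski open set. This is clear for the independence conditions. As for $y_\alpha$, it is linear in the last vector $f_5$, and takes the nonzero value $p_{034}p_{124}$ at $f_5=f_4$. Given a cycle of germs, append one constant frame which is generic for all its tuples at $s$. For each new determinant choose the germ of logarithm which is principal at $s$. These choices are compatible with faces, and cone off the cycle.
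\end{proof}

\begin{prop}
$\Phi_N$ is a cocycle.
\end{prop}

\begin{proof}
For a point of $Y_6$ and $|\alpha|=N-3$, put $\Phi(\alpha,j)=\Phi\big((\ell_{\alpha+I})_{I\not\ni j}\big)$. By continuity we may assume that all these terms are defined. Proposition~\ref{seven} gives
\begin{equation}\label{two}
\sum_j(-1)^j\Phi(\alpha,j)=0,\qquad\sum_j(-1)^j\Phi(\beta+\{j\},j)=0,
\end{equation}
for $|\alpha|=N-3$ and $|\beta|=N-4$. Add the equations of the first kind and subtract those of the second. The terms which remain are those with $\alpha_j=0$, and their sum is $\delta\Phi_N$.
\end{proof}

We therefore have a homomorphism $\Phi_N\colon H_5(G)\to\C/\tau^3\Z$. To evaluate it on the bar complex, take the first $N-2$ columns of each group element and set $\ell_\gamma=\Log d_\gamma$. By the same coning argument, every homology class has a representative for which the resulting tuples are generic.

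\begin{prop}\label{stable}
For $N\geq4$, the restriction of $\Phi_N$ to $H_5(\SL(N-1,\C))$ is $\Phi_{N-1}$.
\end{prop}

\begin{proof}
Let $\SL(N-1,\C)$ act on the last $N-1$ coordinates, so that it fixes the first basis vector $e$. Let $\bar F$ be the frame $F$ with its first row and last column deleted. Apply \eqref{two} to $(e,F_0,\dots,F_5)$ with principal logarithms, using only those $\alpha$ and $\beta$ which vanish in the position of $e$. No further column is needed in that position. Subtracting as before, we find that
\[
\Phi_N(F_0,\dots,F_5)-\Phi_{N-1}(\bar F_0,\dots,\bar F_5)=\delta\psi(F_0,\dots,F_5).
\]
Here $\psi(F_0,\dots,F_4)$ is the sum defining $\Phi_N(e,F_0,\dots,F_4)$, restricted to those $\alpha$ which vanish in the position of $e$. It is invariant under $\SL(N-1,\C)$. The identity holds on the subcomplex where the columns and the functions $y$ involving $e$ also satisfy the genericity conditions. This subcomplex is acyclic by the proof of Lemma~\ref{acyclic}.
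\end{proof}

\section{Relation with the third Cheeger--Chern--Simons class}\label{relation}

This section is devoted to the following result.

\begin{thm}\label{main}
For every $N\geq3$ we have $\tau^{-3}\Phi_N=\hat C_3$ as homomorphisms $H_5(\SL(N,\C))\to\C/\Z$.
\end{thm}

We first show that the left side is an integer multiple of $\hat C_3$, and then compute the integer.

\subsection{Holomorphic cocycles}
The next proposition uses holomorphic group cohomology as in \cite{Br}, and the comparison of differential characters with Deligne classes as in \cite{DHZ}.

\begin{prop}\label{hol}
Let $Y_\bullet$ be any semisimplicial complex manifold with a holomorphic $G$--action which satisfies the conclusion of Lemma~\ref{acyclic}. Every invariant holomorphic cocycle $\varphi\colon Y_{2n-1}\to\C/\Z$ represents $\hat w$ for some $w\in H^{2n}(BG,\Z)$.
\end{prop}

\begin{proof}
Consider $G$--equivariant abelian sheaves on the site of complex manifolds. By hypothesis, the free sheaves $\Z[Y_p]$ resolve the constant sheaf $\Z$. Hence $\varphi$ defines an element of $\Ext_G^{2n-1}(\Z,\cO/\Z)$. The resolution by the sheaves $\Z[G^{p+1}]$ identifies this group with $H^{2n-1}(B_\bullet G,\cO/\Z)$, where $B_\bullet G$ is the nerve of $G$. Evaluation of sheaves at a point is exact. The restriction of our element to $BG^\delta$ is therefore the class represented by $\varphi$.

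Since $G^p$ is Stein, $H^*(B_\bullet G,\cO)$ is computed by invariant holomorphic cochains. For such a cochain $f$, the function $\int_{\mathrm{SU}(N)}f(k,g_1,\dots,g_p)\,dk$ is holomorphic and $\mathrm{SU}(N)$--invariant, hence $G$--invariant. This gives a contracting homotopy in positive degrees. It follows that the connecting map
\[
H^{2n-1}(B_\bullet G,\cO/\Z)\to H^{2n}(BG,\Z)
\]
is an isomorphism. It now suffices to construct, for each $w$, a preimage of $\pm w$ which restricts to $\hat w$.

Let $\mathcal A$ be the complex of compatible smooth forms on the spaces $\Delta^p\times G^p$. Let $\mathcal F\subset\mathcal A$ consist of the forms of holomorphic degree at least one along $G^p$. By the simplicial de Rham and Dolbeault theorems, $\mathcal A$ computes cohomology with coefficients in $\C$, and $\mathcal A/\mathcal F$ with coefficients in $\cO$. Hence $H^*(B_\bullet G,\cO/\Z)$ is computed by the cone of
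\[
C^*(BG,\Z)\oplus\mathcal F\to C^*(BG,\C),
\]
where $C^*$ denotes smooth singular cochains. The canonical connection on the universal bundle is the barycentric combination of the holomorphic Maurer--Cartan forms. Its curvature has holomorphic degree at least one, so the Chern--Weil form $\Omega$ of $w$ lies in $\mathcal F$. Choose an integral cocycle $W$ representing $w$ and a cochain $b$ with $\delta b=\Omega-W$. The triple $(W,\Omega,b)$ defines a preimage of $\pm w$. On $BG^\delta$ the connection is flat and $\mathcal F$ vanishes, so the triple restricts to $b$ modulo $\Z$. This is the definition of $\hat w$.
\end{proof}

Since $H^6(BG,\Z)=\Z c_3$, there are integers $m_N$ with
\begin{equation}\label{mN}
\tau^{-3}\Phi_N=m_N\hat C_3 .
\end{equation}

\subsection{Cyclic subgroups}
We shall degenerate $\Phi$ to a cubic polynomial in the values of a $1$--cochain $\lambda=(\lambda_{ij})_{i<j}$. Let $\mathcal P^p$ be the space of homogeneous rational cubics in the $\lambda_{ij}$, $0\leq i<j\leq p$. Let $\mathcal Z^p\subset\mathcal P^p$ consist of the polynomials in the values of $\delta\lambda$. For $f\in\mathcal P^5$, define $\pf(f)$ by substituting $e_{ij}=e_i\wedge e_j$ for $\lambda_{ij}$ and taking the coefficient of $e_0\wedge\dots\wedge e_5$ in the exterior algebra of $\Q^6$.

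\begin{lemma}\label{pf}
If $f\in\mathcal P^5$ and $\delta f\in\mathcal Z^6$, then
\[
f-\pf(f)\,\lambda\cup\delta\lambda\cup\delta\lambda\in\mathcal Z^5+\delta\mathcal P^4 .
\]
\end{lemma}

\begin{proof}
The normalised $1$--cochains on the simplices $\Delta^p$ form a contractible simplicial vector space, and the $2$--cocycles form a $K(\Q,2)$. The complexes $\mathcal P^*$ and $\mathcal Z^*$ are the symmetric cubes of their duals. By the Eilenberg--Zilber theorem, $\mathcal P^*$ is acyclic and $H^6(\mathcal Z^*)$ is spanned by $\delta\lambda\cup\delta\lambda\cup\delta\lambda$. So the assertion holds with some rational number in place of $\pf(f)$.

The functional $\pf$ vanishes on $\delta\mathcal P^4$, because each term omits an index. It vanishes on $\mathcal Z^5$, because $(\delta\lambda)_{ijk}$ becomes $(e_j-e_i)\wedge(e_k-e_j)$ and these differences span a space of dimension five. Finally $\pf(\lambda\cup\delta\lambda\cup\delta\lambda)=1$.
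\end{proof}

\begin{prop}\label{m3}
$m_3=1$.
\end{prop}

\begin{proof}
Fix integers $r,s$ with $rs(s-r)\neq0$, and let $\rho(z)=\mathrm{diag}(z^{-r},z^{r-s},z^s)$. Given $z_i\in\C^*$, logarithms $\lambda_{ij}$ of $z_j/z_i$, and integers $h_0<h_1<\cdots$, consider the vectors
\[
f_i=\rho(z_i)\,(e^{-h_iT},1,e^{h_iT}),
\]
where $T$ is real and tends to $\infty$. For $i<j<k$ the diagonal term dominates $p_{ijk}$, and the first term dominates $y$. The vectors are therefore generic for large $T$, and there are unique logarithms with
\begin{equation}\label{limit}
\ell_{ijk}=r\lambda_{ij}+s\lambda_{jk}+(h_k-h_i)T+O(e^{-T}),\qquad\ell_y=\ell_{034}+\ell_{125}+O(e^{-T}).
\end{equation}
Substitution shows that each $e^{u_t}$ tends exponentially to $0$, $1$ or $\infty$. For $t=(i,k)$ the limit is $0$ if $\{i,k\}$ is $\{1,2\}$ or $\{3,4\}$, and $1$ otherwise. For the transversals it is given in the table below. By the definition of $L_3$, equation \eqref{inversion} and $\zeta(2)=-\tau^2/24$, we have, modulo $\frac1{24}\tau^3\Z$ and up to $o(1)$,
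\[
L_3(u,v)\equiv\begin{cases}\frac16u^2v&\text{if }e^u\to0,\\ \zeta(3)-\frac13u^2v&\text{if }e^u\to1,\\ \frac16u^2(v-u)&\text{if }e^u\to\infty.\end{cases}
\]
The terms $\zeta(3)$ cancel in pairs, and the dilogarithms contribute an element of $\frac12\tau^3\Z$. So, in the same sense, $\Phi$ is congruent to a polynomial in $T$. Its constant term is an element $\Phi^0\in\mathcal P^5$ which does not depend on the $h_i$.

A polynomial in $T$ which converges modulo $\frac1{24}\tau^3\Z$ is constant. The cocycle relation therefore gives $\delta\Phi^0(\lambda)\in\frac1{24}\tau^3\Z$ whenever $\delta\lambda$ has values in $\tau\Z$. By continuity, $\delta\Phi^0$ is unchanged when a coboundary is added to such a $\lambda$. These $\lambda$ are Zariski dense, so $\delta\Phi^0\in\mathcal Z^6$.

We compute $\pf(\Phi^0)$ by substituting $re_{ij}+se_{jk}$ for $\ell_{ijk}$. The twelve cross-ratio terms each omit an index, and contribute nothing. For a transversal put $w_t=v_t$ if $e^{u_t}\to0$, and $w_t=v_t-u_t$ if $e^{u_t}\to\infty$. Each nonzero $w_t$ becomes a product of two vectors, and in those rows we list $u_t$ modulo these two vectors.
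\[
\begin{array}{c|c|c|c}
t&\lim e^{u_t}&w_t&u_t\\\hline
012&1&&s(e_1-e_2)\wedge(e_4-e_3)\\
345&1&&r(e_1-e_2)\wedge(e_3-e_4)\\
024&0&0&\\
135&\infty&0&\\
234&0&s(e_3-e_2)\wedge(e_4-e_5)&(r-2s)e_{34}\\
123&\infty&r(e_1-e_0)\wedge(e_2-e_3)&(2r-s)e_{03}\\
045&0&r(e_1-e_0)\wedge(e_2-e_4)&(s-2r)e_{04}+s(e_{35}-e_{34}-e_{45})\\
015&\infty&s(e_3-e_1)\wedge(e_4-e_5)&(2s-r)e_{15}+r(e_{01}-e_{02}+e_{12})
\end{array}
\]
In the first six rows either $w_t$ or the square of the last entry vanishes. In the last two rows $\eps_t\pf(u_t^2w_t)$ equals $2rs(s-2r)$ and $2rs(2s-r)$, respectively. Adding and dividing by $6$ gives
\[
\pf(\Phi^0)=rs(s-r).
\]

Now let $\Gamma$ be the group of $q$th roots of unity. The tuples $((z_0,h_0),\dots,(z_p,h_p))$ with $z_i\in\Gamma$ and $h_0<\dots<h_p$ generate a free resolution of $\Z$. Put $\lambda_{ij}=\Log(z_j/z_i)$. The cocycle $\tau^{-3}\lambda\cup\delta\lambda\cup\delta\lambda$ generates $H^5(\Gamma,\C/\Z)\cong\Z/q$, so it takes the value $1/q$ on some cycle $\sigma$. The product of the weights of $\rho$ is $rs(s-r)$, and \eqref{product} gives
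\[
\hat C_3(\rho_*\sigma)=rs(s-r)/q .
\]
The logarithms $\ell_{ijk}$ in \eqref{limit} are $\Gamma$--invariant and compatible with faces. They can therefore be used to compute $\Phi_3(\rho_*\sigma)$, for every large $T$. Thus $\Phi_3(\rho_*\sigma)\equiv\Phi^0(\sigma)$ modulo $\frac1{24}\tau^3\Z$. By Lemma~\ref{pf},
\[
\tau^{-3}\Phi_3(\rho_*\sigma)\equiv rs(s-r)/q\pmod{D^{-1}\Z},
\]
where the positive integer $D$ is independent of $q$. Comparing with \eqref{mN}, we see that every $q$ divides $D(m_3-1)rs(s-r)$. Hence $m_3=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{mN} and Proposition~\ref{stable}, $(m_N-m_3)\hat C_3$ vanishes on $H_5(\SL(3,\C))$. We have just seen that $\hat C_3$ takes values of arbitrarily large order on this group. So $m_N=m_3$, which is $1$ by Proposition~\ref{m3}.
\end{proof}

\begin{remark}
The theorem also yields a formula for $\GL(N,\C)$. For a flat bundle $E$ put $E'=E\oplus(\det E)^{-1}$, and write $c_1=c_1(E)$. The Whitney formula and \eqref{product} give
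\[
\hat C_3(E)=\hat C_3(E')+\hat C_2(E')\cup c_1+\hat C_1(E)\cup c_1^2 .
\]
The last two terms are given by the dilogarithm formula of \cite{GTZ} and by logarithms of determinants.
\end{remark}

\section{The fourth class and higher weights}\label{highersec}

\begin{defn}
A cochain $G^{2n-1}\to\C$ on the inhomogeneous bar complex is \emph{polylogarithmic} if $G^{2n-1}$ has a finite semialgebraic partition, on each piece of which the cochain is a constant plus a finite sum
\[
\sum_jk_j\,\tau^{-m_j}L_{m_j}(x_j;u_j,v_j),\qquad k_j\in\Z,\quad2\leq m_j\leq n .
\]
Here the $x_j$ are semialgebraic functions, and the $u_j,v_j$ are integer combinations of principal logarithms of semialgebraic functions.
\end{defn}

We next state the rational input. Put $\pr_m(z)=\frac12(z-(-1)^m\bar z)$, and let
\[
\cL_m(x)=\pr_m\Big(\sum_{r=0}^{m-1}\frac{2^r\mathsf B_r}{r!}(\log|x|)^r\Li_{m-r}(x)\Big)
\]
be the single valued polylogarithm, where the $\mathsf B_r$ are the Bernoulli numbers. For a field $K$ let $\cB_m(K)$ be Goncharov's group \cite{G95}, generated by symbols $\{x\}_m$. It is functorial in $K$. After tensoring with $\Q$, there are well defined maps $\nu\{x\}_m=\{x\}_{m-1}\otimes x$ for $m>2$ and $\nu\{x\}_2=x\wedge(1-x)$, and $\cL_m$ is well defined on $\cB_m(\C)$.

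Let $K_p$ be the field of $G$--invariant rational functions over $\Q$ of $p+1$ matrices of size $N\times N$. For $n\geq3$ consider the following statement.

\begin{itemize}
\item[$(\mathrm P_n)$] For all large $N$ there is a finite sum $\xi=\sum k_j\{x_j\}_n$, with $k_j\in\Z$ and $x_j\in K_{2n-1}\setminus\{0,1\}$, such that $\nu(\xi)=\delta\eta$ for some $\eta\in\cB_{n-1}(K_{2n-2})\otimes K_{2n-2}^*\otimes\Q$, and such that $\cL_n(\xi)$ is a cocycle on generic tuples which is nonzero on $H_{2n-1}(G)$.
\end{itemize}

This is part of Goncharov's conjectural description of the Chern classes \cite{G93,G95}. Goncharov and Rudenko \cite{GR} construct a map from the complex of generic decorated flags to the polylogarithmic complex of weight four, and show that it induces a nonzero multiple of the Borel regulator on $K_7(\C)$. Evaluating their map at the generic point and clearing denominators gives $(\mathrm P_4)$.

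\begin{thm}\label{higher}
For every $N$, the class $\hat C_4$ of $\SL(N,\C)$ is represented, modulo $\Z$, by a polylogarithmic cochain. More generally, the same holds for $\hat C_n$ provided that $(\mathrm P_m)$ holds for $4\leq m\leq n$.
\end{thm}

Let $B_*$ be the inhomogeneous bar complex of $G$. We call a homomorphism on $B_k$ \emph{semialgebraic} if, on each piece of a finite semialgebraic partition of $G^k$, it sends a simplex to a fixed integer combination of simplices which depend semialgebraically on it. We use semialgebraic choice \cite{vdD}: every semialgebraic surjection has a semialgebraic section. For example, a chain map from the bar complex to generic tuples is constructed inductively by coning, and the cone points can be chosen semialgebraically. Theorem~\ref{main} and the formula of \cite{GTZ} thus give polylogarithmic representatives of $\hat C_3$ and $\hat C_2$.

\subsection{A multiple of the class}
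We need a form of Zickert's comparison \cite{Z} between $L_n$ and $\cL_n$.

\begin{lemma}\label{compare}
There are homogeneous polynomials $h_j$ and $g$ in $\Real u$ and $\Imag u$, of degrees $j$ and $n-2$, such that
\[
\pr_nL_n(x;u,v)=\cL_n(x)+\sum_{m=2}^{n-1}h_{n-m}(u)\cL_m(x)+g(u)\Imag(\bar uv).
\]
\end{lemma}

\begin{proof}
Write $u=a+ib$ and put $h(z)=\sum h_jz^j=e^{-ibz}\sinh(az)/(az)$. Then
\[
e^{-uz}=h(z)\,\frac{2az}{e^{2az}-1}\qquad\text{and}\qquad\bar h_j=(-1)^jh_j .
\]
Multiply the first identity by $\sum_{m\geq1}\Li_m(x)z^m$ and apply $\pr_n$ to the coefficient of $z^n$. Since $\cL_1(x)=-\Real v$, this gives the formula with last term
\[
-h_{n-1}\Real v-\frac{(-1)^n}{n!}\pr_n(u^{n-1}v).
\]
This expression is real linear in $v$. It vanishes at $v=u$, because $azh(z)=\frac12(e^{\bar uz}-e^{-uz})$. It is therefore divisible by $\Imag(\bar uv)$.
\end{proof}

\begin{prop}\label{multiple}
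Assume $(\mathrm P_n)$. For large $N$ there are an integer $M\neq0$ and a decomposable class $w'\in H^{2n}(BG,\Z)$ such that $M\hat C_n+\hat w'$ has a polylogarithmic representative.
\end{prop}

\begin{proof}
The group $K_p^*/\{\pm1\}$ is free on the prime numbers and the invariant irreducible integer polynomials. Here we use that $G$ is connected and has no characters. Each such polynomial comes from one which depends on all its matrix arguments, evaluated on a subtuple, and we fix the sign of the latter. Make a finite list of the polynomials needed to factor the $x_j$ and $1-x_j$, and also $x$, $1-x$ and $x'$ for every term $\{x\}_{n-1}\otimes x'$ of $\eta$.

Call a tuple of matrices generic if no listed polynomial becomes identically zero when a subtuple is substituted for some initial segment of its arguments. Let $Y_p$ now consist of the generic tuples, with a logarithm of each listed polynomial on each subtuple of the appropriate length. The coning argument of Lemma~\ref{acyclic} applies. Moreover $Y_p$ is connected, because the polynomials on the various subtuples are squarefree and pairwise coprime.

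Give each prime number its real logarithm. The factorisations then define holomorphic logarithms $u_j$ of $\pm x_j$ and $v_j$ of $\pm(1-x_j)$ on $Y_{2n-1}$. Put
\[
\Psi=\sum_jk_jL_n(x_j;u_j,v_j)\in\C/\tau^nD_n^{-1}\Z .
\]
Applying $\nu$ repeatedly to $\nu(\xi)=\delta\eta$ shows that the tensors
\begin{equation}\label{tensors}
\sum_jk_j\{x_j\}_m\otimes x_j^{\otimes(n-m)}\quad(2\leq m<n),\qquad\sum_jk_j\big(x_j\wedge(1-x_j)\big)\otimes x_j^{\otimes(n-2)}
\end{equation}
are coboundaries. By the last of these and \eqref{dL}, $\delta\Psi$ has zero differential, so it is a constant $\kappa$. In odd degree the coboundary of a constant is the same constant. Hence $\Psi-\kappa$ is a cocycle. By Proposition~\ref{hol}, $D_n\tau^{-n}(\Psi-\kappa)$ represents $\hat w$ for some $w=Mc_n+w'$ with $w'$ decomposable. Choosing principal logarithms and composing with a semialgebraic chain map to generic tuples gives a polylogarithmic representative.

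It remains to show that $M\neq0$. Polarise the polynomials in Lemma~\ref{compare} and evaluate them on the chosen logarithms. This expresses $\pr_n\Psi-\cL_n(\xi)$ as the image of the tensors \eqref{tensors} under linear maps which commute with $\delta$. It is therefore the coboundary of an invariant cochain. In particular $\pr_n\kappa=0$, and $\pr_n(\Psi-\kappa)$ agrees with $\cL_n(\xi)$ on homology. If $M$ were zero, $\hat w$ would take values in $\Q/\Z$ by \eqref{product}. Since $\pr_n(\tau^n)=0$, the cocycle $\cL_n(\xi)$ would then vanish on homology, contrary to $(\mathrm P_n)$.
\end{proof}

\subsection{Dividing cycles}
The proof in \cite{DZ} rests on the divisibility of $H_3(\SL(2,\C))$. To remove $M$ we need a uniform version of divisibility at the level of chains. The compactness argument below is of the kind used by Beke \cite{Be}.

We use the following consequence of Suslin's theorems \cite{S1,S2} and homology stability \cite{vdK}. If $N$ is large compared with $k$, then for every algebraically closed field $K\supset\C$ and every $M\geq1$, the natural maps
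\begin{equation}\label{suslin}
H_k(\SL(N,K),\Z/M)\longleftarrow H_k(G,\Z/M)\longrightarrow H_k(BG,\Z/M)
\end{equation}
are isomorphisms. These groups are therefore finite free $\Z/M$--modules, and they vanish for odd $k$.

\begin{lemma}\label{divide}
Let $N$ be large compared with $n$, and let $M\neq0$. There is a semialgebraic homomorphism $\Delta\colon B_{2n-1}\to B_{2n-1}$ which sends each cycle $\sigma$ to a cycle with $M[\Delta\sigma]=[\sigma]$.
\end{lemma}

\begin{proof}
We may assume that $M>0$, and work first modulo $M$. For $k\leq2n-1$ choose a finite group $Z_k$ of cycles which maps isomorphically onto $H_k(G,\Z/M)$. We construct semialgebraic maps $h_k$, starting with $h_{-1}=0$, such that
\[
\pi_k=\mathrm{id}-\partial h_k-h_{k-1}\partial
\]
takes values in $Z_k$.

Suppose that this has been done below degree $k$, and put $f=\mathrm{id}-h_{k-1}\partial$. Then $\partial f=\pi_{k-1}\partial$. Its values are boundaries which lie in $Z_{k-1}$, so $\partial f=0$. Let $U_r\subset G^k$ be the set of simplices $\sigma$ for which $f(\sigma)-\partial b\in Z_k$ for some chain $b$ with at most $r$ simplices. By the Tarski--Seidenberg theorem, the $U_r$ form an increasing sequence of semialgebraic sets.

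Suppose that no $U_r$ is all of $G^k$, and choose $\sigma_r\notin U_r$. The sequence $(\sigma_r)$ defines a simplex $\sigma$ over a nonprincipal ultrapower $K$ of $\C$, which is algebraically closed. The cycles $f(\sigma_r)$ have bounded length, so they define a cycle over $K$. By \eqref{suslin} this cycle differs from an element of $Z_k$ by the boundary of a chain of some finite length $r_0$. Then $\sigma_r\in U_{r_0}$ for infinitely many $r$, a contradiction. Hence some $U_r$ equals $G^k$, and semialgebraic choice provides $h_k$.

Now lift the coefficients of the $h_k$ to integers. Since $Z_{2n-1}=0$, we have
\[
\mathrm{id}-\partial h_{2n-1}-h_{2n-2}\partial=M\Delta
\]
for a homomorphism $\Delta$. It is semialgebraic, as one sees by refining the partition according to which simplices on the left coincide. For a cycle $\sigma$ we get $M\Delta\sigma=\sigma-\partial h_{2n-1}\sigma$, which proves the lemma.
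\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
We use induction on $n$, the cases $n=2,3$ being known. Polylogarithmic cochains restrict to smaller $N$, so we may take $N$ large.

For $m<n$, the coboundary of a polylogarithmic representative of $\hat C_m$ is an integer cocycle representing $\pm c_m$. It is continuous on the pieces of a finite semialgebraic partition, and hence constant on their finitely many components. By \eqref{product}, the C--C--S class of every decomposable element of $H^{2n}(BG,\Z)$ therefore has a polylogarithmic representative. Proposition~\ref{multiple} now gives a polylogarithmic cochain $\varphi$ representing $M\hat C_n$, with $M\neq0$.

Let $\Delta$ be as in Lemma~\ref{divide}. The cochain $\varphi\circ\Delta$ is polylogarithmic, and for every cycle $\sigma$ we have
\[
\varphi(\Delta\sigma)=M\hat C_n[\Delta\sigma]=\hat C_n[\sigma]\quad\text{in }\C/\Z .
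\]
In particular it vanishes on boundaries modulo $\Z$, so it is a cocycle representing $\hat C_n$.
\end{proof}

\end{document}
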